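\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}

\title{The limits of topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
What can become of topological recursion when spectral curves degenerate with no control on their genus or degree? We prove an $L^2$ estimate for the correlators whose constants are the same for all compact spectral curves and all Torelli markings. It yields a criterion for commutation with limits which can be tested on any one-parameter degeneration: commutation can fail only if a point that contributes to the recursion and a point that contributes to its $x$--$y$ dual meet at a scale where $\dd x\,\dd y$ tends to zero. It also bounds the order of divergence in that case. We then determine all limits along sequences of curves that converge away from one point. They are exactly the normalised solutions of the abstract loop equations, so that blobbed topological recursion is the closure of topological recursion. For rational curves they are exactly the KP integrable solutions.
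\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Incipit}

Topological recursion \cite{EO07} starts from a Riemann surface carrying two functions $x$ and $y$, and builds symmetric differentials $\omega_{g,n}$ out of residues at the zeros of $\dd x$. In applications the spectral curve has parameters, and one often needs to send them to the boundary of their range: to weak coupling in gauge theory, to large radius in mirror symmetry, or to a confluence of singularities for differential equations. There the curve changes shape. Handles pinch, components split off, the degree of $x$ drops, and ramification points merge or run away to the punctures.

\subsection{The problem}

We address the following question.
\begin{center}
\textit{If spectral curves converge away from finitely many points, when do their correlators converge to those of the limit curve, and to what else can they converge?}
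\end{center}

Borot, Bouchard, Chidambaram, Kramer and Shadrin \cite{BBCKS} gave the first systematic treatment of limits, building on \cite{BE13,Mil}. They proved that the Bouchard--Eynard correlators are analytic along \emph{globally admissible} families. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin then introduced the generalised topological recursion, which is defined for any two meromorphic forms $\dd x,\dd y$. They showed that it is analytic in families as long as the contributing points stay within a fixed contour \cite[Theorem 5.3]{ABDKSa}. Both results are about families of smooth curves of one topological type, from which no ramification point escapes.

Beyond this setting, particular situations have been studied. The leading behaviour at a collision with a given blow-up is described in \cite{EO07} and \cite[Section 2.8]{BEO}. The formation of one conifold node is analysed by sewing in \cite{CCFZa,CCFZb}. Sequences of growing degree serve in \cite{BKW,Wel} to define the recursion on certain transcendental curves. Bounds on the correlators of a fixed curve are proved in \cite{BEG}. To our knowledge there was no estimate uniform in the curve, no criterion for general degenerations, and no description of the possible limits.

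\subsection{Outline and main results}

All our Riemann surfaces are compact, and $\omega_{0,2}$ is normalised on $\cA$-cycles.

\medskip
\noindent\underline{\textit{Section \ref{S2}.}} We recall the recursion in the form of \cite{ABDKSa}, which is needed to name the limits. Its input includes a set of \emph{key} points among the \emph{special} points of $(\dd x,\dd y)$. In the usual situation the key points are the zeros of $\dd x$, and the other special points are zeros of $\dd y$.

\medskip
\noindent\underline{\textit{Section \ref{S3}.}} We separate the key points from the other special points by a cut-off function $\theta$. Its \emph{cost} $\cost$ measures how small $\dd x\,\dd y$ is where $\theta$ varies.
\begin{itemize}
\item[$\star$] Theorem \ref{th:bound}: On $\{\theta<\frac12\}$ the $L^2$ norm of $\omega_{g,n}$ is at most $C_{g,n}\,\cost^{2g-2+n}$, where $C_{g,n}$ depends on $g$ and $n$ only.
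\end{itemize}
The estimate does not see the genus, the marking, or the number and type of the ramification points behind the cut-off.

\medskip
\noindent\underline{\textit{Section \ref{S4}.}} We deduce convergence theorems. For a one-parameter family with a nodal central fibre, let $\nu(C)$ be the order of vanishing of $\dd x\,\dd y$ along a component $C$ of that fibre.
\begin{itemize}
\item[$\star$] Theorem \ref{th:conv}: The recursion commutes with limits of bounded cost, even if the genus and the degree are unbounded.
\item[$\star$] Theorem \ref{th:family}: In a model where the special points stay distinct, the recursion commutes with the limit on every component with $\nu=0$, unless some connected union of components with $\nu>0$ carries both a key point and another special point. If $\mu\geq 0$ and no connected union of components with $\nu>\mu$ does so, then $\omega_{g,n}=O(|t|^{-\mu(2g-2+n)})$ there.
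\end{itemize}

\medskip
\noindent\underline{\textit{Section \ref{S5}.}} We drop the bound on the cost and classify what remains. This section concerns only the original recursion of \cite{EO07}, with meromorphic $x,y$ and simple ramification.
\begin{itemize}
\item[$\star$] Theorem \ref{th:closure}: Fix a spectral curve and a point $p$ on it which is not a zero of $\dd x$. The limits of correlators along sequences that converge to this curve away from $p$ are exactly the normalised solutions of the abstract loop equations on the complement of $p$.
\item[$\star$] Theorem \ref{th:KP}: If all the curves are rational, the limits are exactly the KP integrable solutions.
\end{itemize}
The solutions of the abstract loop equations were parametrised by Borot and Shadrin \cite{BS}, as an enlargement of topological recursion by one free holomorphic ``blob'' for each $(g,n)$. Theorem \ref{th:closure} says that this enlargement is the closure of the original theory. Theorem \ref{th:KP} is a converse to the KP integrability theorem of \cite{ABDKSb}. In particular, tau functions of rational spectral curves are dense among all KP tau functions with a genus expansion (Corollary \ref{co:dense}).

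\medskip
\noindent\underline{\textit{Section \ref{S6}.}} We apply the criterion to toric degenerations and to Seiberg--Witten curves, and show that the exponent $\mu$ cannot be lowered in general.

\medskip
The criterion of Theorem \ref{th:family} is sufficient, and we do not claim that it is necessary. It complements the theorem of \cite{BBCKS} for points of type $(r,s)$ with $s\neq r\pm1$, where the Bouchard--Eynard and generalised recursions differ. We do not treat the free energies $\omega_{g,0}$.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, $w_J=(w_i)_{i\in J}$, and $\D$ for the open unit disc. A pair $(g,n)$ with $n\geq1$ is \emph{stable} if $\chi(g,n)=2g-2+n>0$. The $L^2$ norm of a $1$-form on a Riemann surface, or of a multidifferential on a product of Riemann surfaces, needs no metric and is denoted $\|\cdot\|$. A \emph{coordinate disc} centred at $p$ is a biholomorphism $\xi$ from a neighbourhood of $p$ onto $\D$ with $\xi(p)=0$.

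\section{Spectral curves and topological recursion}\label{S2}

\subsection{Spectral curves}

Let $\Sigma$ be a compact connected Riemann surface with a Torelli marking. A closed form is \emph{normalised} if its $\cA$-periods vanish. Let $B$ be the normalised fundamental bidifferential. Given a local coordinate $\zeta$ at $a$, we write $B(z,a)$ for the value of $B(z,w)/\dd\zeta(w)$ at $w=a$.

\begin{definition}[Spectral curve]
Let $\dd x,\dd y$ be meromorphic $1$-forms on an open set $U\subseteq\Sigma$, non-zero on each component of $U$. A point where they have orders $r-1$ and $r'-1$ is \emph{special} unless $r=r'=1$ or $r+r'\leq0$. A \emph{spectral curve} is a tuple $\cS=(\Sigma,\dd x,\dd y,P)$, where $P$ is a finite set of special points, called \emph{key} points. It is \emph{global} if $U=\Sigma$. It is \emph{simple} if $x,y$ are meromorphic functions on $\Sigma$, the set $P$ consists of all the zeros of $\dd x$, these zeros are simple, and $\dd y$ is regular and non-zero at them.
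\end{definition}

\subsection{Correlators and topological recursion}

We recall the construction of \cite[Section 2]{ABDKSa}, and follow its signs. Put $\omega_{0,2}=B$, let $\omega_n=\sum\hbar^{\chi(g,n)}\omega_{g,n}$ with $(0,1)$ omitted, and let $\varsigma(u)=u^{-1}(e^{u/2}-e^{-u/2})$. For $J\subseteq[n]$ set
\[
T_J=\sum_{k\geq1}\frac1{k!}\prod_{i=1}^k\Big(u\hbar\,\varsigma(u\hbar\partial_{x(z_i)})\frac{1}{\dd x(z_i)}\Big)\,\omega_{k+|J|}(z_{[k]},w_J)\Big|_{z_i=z}+\delta_{J,\emptyset}\,u\big(\varsigma(u\hbar\partial_x)-1\big)y\,.
\]
In the term $k=2$, $J=\emptyset$ one first subtracts $\dd x(z_1)\dd x(z_2)/(x(z_1)-x(z_2))^2$ from $B$. For stable $(g,1+n)$ define
\begin{equation}\label{eq:Xi}
\Xi_{g,1+n}(z;w_{[n]})=\sum_{r\geq1}(-\partial_y)^{r-1}\bigg(\frac{\dd x}{\dd y}\,\big[u^r\hbar^{2g-1+n}\big]\,\frac{e^{T_\emptyset}}{u\hbar}\sum_{\mathbf J\vdash[n]}\ \prod_{J\in\mathbf J}T_J\bigg),
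\end{equation}
where $\mathbf J$ runs over set partitions. This is a meromorphic function of $z\in U$. For instance, $\Xi_{0,3}=B(z,w_1)B(z,w_2)/(\dd x\,\dd y)$.

\begin{definition}[Topological recursion]
The correlator $\omega_{g,1+n}(z,w_{[n]})$ is the normalised meromorphic form in $z\in\Sigma$, with poles only in $P$, such that $\omega_{g,1+n}-\dd_z\Xi_{g,1+n}$ is holomorphic at $P$.
\end{definition}

We use the following facts from \cite[Sections 2--4]{ABDKSa}.
\begin{enumerate}[(F1)]
\item The $\omega_{g,n}$ are symmetric. Multiplying $\dd x$ or $\dd y$ by a constant $c$ multiplies $\omega_{g,n}$ by $c^{-\chi(g,n)}$.
\item The poles of $\Xi_{g,1+n}$ in $z$ lie at special points and at the $w_i$.
\item Let $a\in P$ be a simple zero of $\dd x$ at which $\dd y$ is regular and non-zero, with local involution $\sigma$. Then $\omega_{g,1+n}$ has the same principal part at $a$ as
\begin{equation}\label{eq:EO}
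R_{g,1+n}[\omega]=\frac{\omega_{g-1,n+2}(z,\sigma z,w_{[n]})+\sum'\omega_{g_1,1+|I|}(z,w_I)\,\omega_{g_2,1+|J|}(\sigma z,w_J)}{(y(z)-y(\sigma z))\,\dd x(z)}\,.
\end{equation}
The sum runs over $g_1+g_2=g$ and $I\sqcup J=[n]$, and omits factors of type $(0,1)$.
\end{enumerate}
By (F3), on a simple spectral curve we get the correlators of \cite{EO07}. All that we need from \eqref{eq:Xi} is its shape.

\begin{lemma}\label{le:shape}
Let $\chi=\chi(g,1+n)$. Then $\Xi_{g,1+n}$ is a universal finite linear combination of monomials. Each monomial is a product of a power of $(\partial_xy)^{-1}$, of derivatives $\partial_x^ly$ with $l\geq1$, and of factors indexed by $\alpha$. The factor $\alpha$ is an $x$-derivative at $z_1=\dots=z_{k_\alpha}=z$ of
\[
\omega_{g_\alpha,k_\alpha+|J_\alpha|}(z_{[k_\alpha]},w_{J_\alpha})\big/\dd x(z_1)\cdots\dd x(z_{k_\alpha})\,,\qquad k_\alpha\geq 1,\quad \chi_\alpha:=\chi(g_\alpha,k_\alpha+|J_\alpha|)\geq0,
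\]
with $B$ regularised as above, and $[n]=\bigsqcup J_\alpha$. The integer $m=\chi-\sum\chi_\alpha$ is at least $1$. With the correlators held fixed, the monomial is homogeneous of degree $-m$ in $x$ and of degree $-m$ in $y$.
\end{lemma}

\begin{proof}
Expand the bracket in \eqref{eq:Xi}. In a given term, the total power of $u\hbar$, including the prefactor, is $m$. Suppose the term contains $b$ factors coming from the last summand of $T_\emptyset$. Then $r=m+b$ and $m\geq2b-1$. So $m=r\geq1$ if $b=0$, and $m\geq1$ also if $b\geq1$. The degree in $y$ is $b-r=-m$. Each of the $m+1$ powers of $u\hbar$ inside the $T_J$ comes with one $\partial_x$ or one $1/\dd x$, and the factor $\dd x/\dd y$ brings the degree in $x$ to $-m$.
\end{proof}

\section{Bounding topological recursion}\label{S3}

\subsection{Basic principles}

The next lemma is classical. It is the mechanism behind the area theorem and the inequalities of Grunsky \cite{Gru}, and it is the only global input in our estimate.

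\begin{lemma}\label{le:iso}
A smooth closed normalised $1$-form $\alpha$ on $\Sigma$ satisfies $\|\alpha\|^2=2\|\alpha^{0,1}\|^2$.
\end{lemma}

\begin{proof}
The forms $\alpha$ and $\bar\alpha$ have no $\cA$-periods, so $\int_\Sigma\alpha\wedge\bar\alpha=0$ by the Riemann bilinear relations. This integral is a non-zero multiple of $\|\alpha^{1,0}\|^2-\|\alpha^{0,1}\|^2$.
\end{proof}

\begin{lemma}\label{le:B}
Let $\xi$ be a coordinate disc centred at $p$, let $0<\delta<1$, and put $\beta_l=\partial_{\xi(z)}^l\big(B(z,\cdot)/\dd\xi(z)\big)|_{z=p}$. The norm of $\beta_l$ on $\Sigma\setminus\{|\xi|<\delta\}$ is bounded in terms of $l$ and $\delta$ only. Each Taylor coefficient of $\beta_l-(l+1)!\,\xi^{-l-2}\dd\xi$ at $p$ is bounded in terms of $l$ and its order only.
\end{lemma}

\begin{proof}
Fix a smooth function $\vartheta$ supported in $\{|\xi|<\delta\}$ and equal to $1$ on $\{|\xi|<\delta/2\}$. The form $\beta_l+\dd(l!\,\vartheta\,\xi^{-l-1})$ is smooth, closed and normalised. The norm of its $(0,1)$-part depends only on $l$ and $\vartheta$, so Lemma \ref{le:iso} bounds its norm. It equals $\beta_l$ outside $\{|\xi|<\delta\}$, and equals the regular part of $\beta_l$ on $\{|\xi|<\delta/2\}$.
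\end{proof}

\begin{definition}[Charts and action]
A \emph{chart} of $\cS$ at $p$ is a coordinate disc $\xi$ centred at $p$ and contained in $U$, on which $\dd x$ and $\dd y$ are holomorphic and have injective primitives $x$ and $y$. Its \emph{action} is $|\partial_\xi x(p)\,\partial_\xi y(p)|$.
\end{definition}

\begin{definition}[Separator and cost]
A \emph{separator} of $\cS$ is a smooth function $\theta\colon\Sigma\to[0,1]$ with compact support in $U$, together with a Borel function $\lambda\colon\supp\dd\theta\to(0,\infty)$, such that:
\begin{itemize}
\item $\theta=1$ near each key point, and $\theta=0$ near each other special point;
\item at each $p\in\supp\dd\theta$ there is a chart $\xi$ of action at least $\lambda(p)$, on which $|\theta-\theta(p)|\leq|\xi|$.
\end{itemize}
Its \emph{cost} is $\cost=\sup\lambda^{-1}+\|\lambda^{-1}\dd\theta\|$.
\end{definition}

\subsection{The estimate}

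\begin{theorem}[Universal estimate]\label{th:bound}
For each stable $(g,n)$ there is a constant $C_{g,n}$ such that, for every spectral curve and every separator $\theta$ of cost $\cost$,
\[
\|\omega_{g,n}\|_{L^2(\{\theta<1/2\}^n)}\leq C_{g,n}\,\cost^{2g-2+n}.
\]
\end{theorem}

\begin{proof}
Put $h_\chi=\frac12+2^{-\chi-1}$ and $\Sigma_\chi=\{\theta<h_\chi\}$. We prove the bound on the larger set $\Sigma_\chi$ by induction on $\chi$. Let $\chi=\chi(g,1+n)$. Below, $C$ denotes constants that depend only on $(g,n)$.

Let $\delta=2^{-\chi-3}$, so that $h_{\chi-1}=h_\chi+4\delta$. Fix a smooth function $f$ that vanishes on $[0,h_\chi+\delta]$ and equals $1$ on $[h_\chi+3\delta,1]$, and put $\theta_\chi=f\circ\theta$. For $w\in\Sigma_\chi^n$ consider
\begin{equation}\label{eq:alpha}
\alpha_w=\omega_{g,1+n}(\cdot,w)-\dd\big(\theta_\chi\,\Xi_{g,1+n}(\cdot\,;w)\big).
\end{equation}
By (F2), the only poles of $\Xi_{g,1+n}$ on $\supp\theta_\chi$ are key points. Near them $\theta_\chi=1$ and the poles cancel. Thus $\alpha_w$ is smooth, closed and normalised. It equals $\omega_{g,1+n}(\cdot,w)$ on $\Sigma_\chi$, and $\alpha_w^{0,1}=-\Xi_{g,1+n}\,\bar\partial\theta_\chi$. By Lemma \ref{le:iso} it suffices to show that
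\begin{equation}\label{eq:int}
\int_{w\in\Sigma_\chi^n}\|\alpha_w^{0,1}\|^2\leq C\,\cost^{2\chi}.
\end{equation}

Let $p\in\supp\dd\theta_\chi$, and let $\xi$ be the chart at $p$ given by the separator. The disc $D=\{|\xi|<\delta\}$ lies in $\Sigma_{\chi-1}\setminus\Sigma_\chi$. Take a monomial of Lemma \ref{le:shape} and evaluate it at $z=p$. By homogeneity we may rescale $x$ and $y$ so that $\partial_\xi x(p)=\partial_\xi y(p)=1$, at the price of a factor of modulus at most $\lambda(p)^{-m}$. Now $x-x(p)$ and $y-y(p)$ are normalised univalent functions on $\D$. By Koebe's theorem each of their Taylor coefficients is universally bounded. Hence the derivatives $\partial_x^ly(p)$ are bounded, and $x$-derivatives at $p$ are bounded combinations of $\xi$-derivatives. We bound the norm of the factor $\alpha$ in $L^2(\Sigma_\chi^{J_\alpha})$.
\begin{itemize}
\item If $\chi_\alpha>0$, apply the Cauchy estimates on $D^{k_\alpha}$. Since $\chi_\alpha\leq\chi-1$, both $D$ and $\Sigma_\chi$ lie in $\Sigma_{\chi_\alpha}$. The induction hypothesis gives the bound $C\cost^{\chi_\alpha}$.
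\item If the factor comes from $B(z,w_i)$, it is bounded by Lemma \ref{le:B}, because $\Sigma_\chi\cap D=\emptyset$.
\item If it comes from the regularised $B$, it is bounded by Lemma \ref{le:B} and the bounds on the Taylor coefficients of $x$.
\end{itemize}
The sets $J_\alpha$ are disjoint, so these norms multiply. Using $m\geq1$ and $\lambda^{-1}\leq\cost$ we get
\[
\|\Xi_{g,1+n}(p;\cdot)\|_{L^2(\Sigma_\chi^n)}\leq C\sum_{m=1}^{\chi}\lambda(p)^{-m}\cost^{\chi-m}\leq C\,\lambda(p)^{-1}\cost^{\chi-1}.
\]
Square this and integrate against $|\bar\partial\theta_\chi|^2\leq C|\dd\theta|^2$. Since $\|\lambda^{-1}\dd\theta\|\leq\cost$, we obtain \eqref{eq:int}.
\end{proof}

\section{Convergence of topological recursion in families}\label{S4}

\subsection{Sequences of spectral curves}

\begin{definition}[Convergence off a finite set]
Let $\cS$ be a global spectral curve and $Z\subset\Sigma$ a finite set. Spectral curves $\cS_k$ \emph{converge to $\cS$ off $Z$} if there are open sets $V_k\subseteq\Sigma\setminus Z$ and holomorphic embeddings $j_k\colon V_k\to U_k\subseteq\Sigma_k$ such that:
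\begin{itemize}
\item each compact subset of $\Sigma\setminus Z$ lies in $V_k$ for large $k$, and on it $j_k^*\dd x_k-\dd x$ and $j_k^*\dd y_k-\dd y$ tend to zero uniformly;
\item $j_k$ sends fixed representatives in $\Sigma\setminus Z$ of the $\cA$-cycles of $\Sigma$ into the span of the $\cA$-cycles of $\Sigma_k$.
\end{itemize}
\end{definition}

Nothing is assumed about the rest of $\Sigma_k$. We pull back by $j_k$ without further mention.

\begin{lemma}\label{le:weak}
Let $\alpha_k$ and $\alpha$ be smooth closed normalised forms on $\Sigma_k$ and $\Sigma$. Suppose that $\|\alpha_k^{0,1}\|$ is bounded, and that $\alpha_k^{0,1}\to\alpha^{0,1}$ locally uniformly on $\Sigma\setminus Z$. Then $\alpha_k\to\alpha$ weakly in $L^2_{\rm loc}(\Sigma\setminus Z)$. Moreover, $B_k-B\to0$ locally uniformly on $(\Sigma\setminus Z)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:iso}, $\|\alpha_k\|$ is bounded. Let $\alpha'$ be the weak limit of a subsequence. Then $\alpha'-\alpha$ is closed and of type $(1,0)$, so it is holomorphic on $\Sigma\setminus Z$. It is square-integrable, so it extends holomorphically across $Z$. A period of a closed form is its pairing with a form supported near the cycle, so $\alpha'-\alpha$ is normalised. Hence $\alpha'=\alpha$.

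Apply this to the forms in the proof of Lemma \ref{le:B} with $l=0$. We find that the holomorphic forms $(B_k-B)(p,\cdot)$ tend to zero for each $p\notin Z$, and are bounded in $L^2$ locally uniformly in $p$. Vitali's theorem gives the last claim.
\end{proof}

\begin{theorem}[Limits of bounded cost]\label{th:conv}
Let $\cS_k\to\cS$ off $Z$, where $Z$ contains all zeros and poles of $\dd x$ and $\dd y$. Let $\theta\colon\Sigma\to[0,1]$ be smooth and identically $0$ or $1$ near each point of $Z$, and suppose that $P$ is the set of special points where $\theta=1$. If the $\cS_k$ have separators $\theta_k$ of bounded cost with $\theta_k\circ j_k=\theta$ on $V_k$, then
\[
\omega_{g,n}[\cS_k]\longrightarrow\omega_{g,n}[\cS]
\]
for all stable $(g,n)$, locally uniformly on $(\{\theta<\frac12\}\setminus Z)^n$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{th:bound}, and prove convergence on $\Sigma_\chi\setminus Z$ by induction on $\chi=\chi(g,1+n)$. Fix $w\in(\Sigma_\chi\setminus Z)^n$. Let $\alpha_k$ and $\alpha$ be the forms \eqref{eq:alpha} for $\cS_k$ and $\cS$.

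The form $\alpha_k^{0,1}$ depends holomorphically on $w$. So \eqref{eq:int} and the mean value inequality show that $\|\alpha_k^{0,1}\|$ is bounded. On $V_k$ this form is supported in the fixed compact set $\supp\dd\theta_\chi\subset\Sigma_{\chi-1}\setminus(\Sigma_\chi\cup Z)$. There, every factor in Lemma \ref{le:shape} converges uniformly, by the induction hypothesis and Lemma \ref{le:weak}. Thus $\alpha_k^{0,1}\to\alpha^{0,1}$, and $\alpha_k\to\alpha$ weakly.

On $\Sigma_\chi\setminus Z$ these forms are the holomorphic forms $\omega_{g,1+n}(\cdot,w)$, so they converge pointwise there. The $L^2$ bound on $\Sigma_\chi^{1+n}$ and Vitali's theorem make the convergence locally uniform in all variables.
\end{proof}

Near a simple ramification point there is a coordinate $\xi$ in which $x$ is even and the anti-invariant part of $y\,\dd x$ is a constant times $\xi^2\dd\xi$. We call a coordinate disc with this property an \emph{Airy disc}, and the modulus of the constant its \emph{size}.

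\begin{corollary}[Escaping ramification points]\label{co:escape}
Let simple spectral curves $\cS_k$ converge to a simple spectral curve $\cS$ off a set $Z$ disjoint from $P$. Consider the zeros $a$ of $\dd x_k$ other than the $|P|$ zeros that tend to $P$. Suppose they are the centres of Airy discs of sizes $\lambda_a$, disjoint from each other and from $j_k(V_k)$, with $\sum_a\lambda_a^{-2}$ bounded in $k$. Then $\omega_{g,n}[\cS_k]\to\omega_{g,n}[\cS]$ locally uniformly away from $Z\cup P$.
\end{corollary}

\begin{proof}
By (F3) the correlators are unchanged if we take for $U_k$ the union of $j_k(V_k)$ and the discs, and replace $(x,y)$ on the disc of $a$ by $(\xi^2/2,c_a\xi)$ for the appropriate $c_a$ with $|c_a|=\lambda_a$. Let $\theta$ equal $1$ near $P$ and be supported in arbitrarily small discs around $P$. Extend it to $\Sigma_k$ by one fixed bump function of $\xi$ on each Airy disc. Charts of fixed radius show that the cost is at most a constant times $1+(\sum_a\lambda_a^{-2})^{1/2}$. Apply Theorem \ref{th:conv} after adding the zeros and poles of $\dd x,\dd y$ to $Z$. The maximum principle restores convergence at the added points outside $P$.
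\end{proof}

\subsection{The criterion for one-parameter degenerations}

Let $\pi\colon X\to\D$ be a proper flat holomorphic family of connected nodal curves $X_t$, smooth for $t\neq0$. Let $\dd x,\dd y$ be meromorphic sections of the relative dualising sheaf that restrict to non-zero meromorphic forms on each smooth fibre. For $t\neq0$ choose key points $P_t$ and a marking, and call the resulting spectral curve $\cS_t$.

Along an irreducible component $C$ of $X_0$ we have $\dd x=t^a(\dd x_C+O(t))$ and $\dd y=t^b(\dd y_C+O(t))$. Here $\dd x_C,\dd y_C$ are non-zero meromorphic forms on the normalisation $\tilde C$. We put $\nu(C)=a+b$.

\begin{definition}[Separating levels]
For $\mu\in\mathbb R$, let $N_\mu\subseteq X_0$ be the union of the components with $\nu>\mu$, the nodes, and the limits of zeros and poles of $\dd x$ and $\dd y$ on $X_t$. Let $N_\mu^1$ be the union of the connected components of $N_\mu$ that contain a limit of key points. We call $\mu$ \emph{separating} if $N^1_\mu$ contains no limit of other special points.
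\end{definition}

Every meromorphic one-parameter family of global spectral curves has, after a finite base change, a model with a separating level. Indeed, by semistable reduction we may assume that the zeros and poles form disjoint sections, and then $\max_C\nu(C)$ is separating. In such a model the condition can be read off the dual graph.

\begin{theorem}[Topological recursion in degenerating families]\label{th:family}
Let $\mu$ be separating, let $C$ be a component of $X_0$ with $\nu(C)\leq\mu$, and let $(g,n)$ be stable. The following hold locally uniformly as the arguments tend to points of $C\setminus N_\mu$.
\begin{enumerate}[(i)]
\item For any choice of markings, $\omega_{g,n}[\cS_t]=O(|t|^{-\mu(2g-2+n)})$.
\item Suppose that $\nu(C)=\mu$, and that representatives of the $\cA$-cycles of $\tilde C$ deform into the span of the $\cA$-cycles of $X_t$. Then
\[
\lim_{t\to0}\,t^{\mu(2g-2+n)}\,\omega_{g,n}[\cS_t]=\omega_{g,n}\big[\tilde C,\dd x_C,\dd y_C,P_C\big],
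\]
where $P_C$ is the set of special points of $(\dd x_C,\dd y_C)$ that lie over $N_\mu^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N_\mu$ is empty there are no special points and nothing to prove. Otherwise $X_0\setminus N_\mu$ is a union of non-compact Riemann surfaces, so it is Stein. It has a smooth Stein neighbourhood in $X$ on which $\pi$ is a submersion \cite{Siu}, and there $\partial_t$ lifts to a holomorphic vector field. For each relatively compact open $V\subset X_0\setminus N_\mu$ and small $t$, the flow gives a holomorphic embedding $j_t\colon V\to X_t$.

Let $K\subset C\setminus N_\mu$ be compact. Choose a smooth function $\theta_0\colon X_0\to[0,1]$ that equals $1$ near $N_\mu^1$ and vanishes near $K\cup(N_\mu\setminus N_\mu^1)$. Take $V$ large. For small $t$, the fibre $X_t$ is covered by $j_t(V)$ and by small disjoint neighbourhoods in $X$ of $N_\mu^1$ and of $N_\mu\setminus N_\mu^1$. Define $\theta_t$ on these three sets as $\theta_0\circ j_t^{-1}$, $1$ and $0$. The definitions agree on overlaps. Since $\mu$ is separating, $\theta_t$ equals $1$ near $P_t$ and $0$ near the other special points.

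The compact set $\supp\dd\theta_0$ lies on components $C'$ with $\nu(C')\leq\mu$, and near it $\dd x_{C'}$ and $\dd y_{C'}$ are holomorphic and non-zero. So coordinate discs of a fixed small size, carried over by $j_t$, are charts of $\cS_t$ on which $\theta_t$ has the required Lipschitz bound. Their action is at least a constant times $|t|^{\nu(C')}\geq|t|^\mu$. Hence $\theta_t$ is a separator of cost $O(|t|^{-\mu})$, and (i) follows from Theorem \ref{th:bound}.

For (ii), replace $(\dd x,\dd y)$ by $(t^{-a}\dd x,t^{-b}\dd y)$, where $a,b$ are the orders along $C$. This multiplies $\omega_{g,n}$ by $t^{\mu(2g-2+n)}$ and makes the cost bounded. Given $t_k\to0$, choose open sets $V_k$ that exhaust $C\setminus N_\mu$ so slowly that $j_{t_k}$ is defined and $\theta_{t_k}\circ j_{t_k}=\theta_0$ on $V_k$. Theorem \ref{th:conv} applies, with $Z$ the preimage of $N_\mu$ in $\tilde C$.
\end{proof}

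\begin{remark}
Suppose that $P_t$ and the span of the $\cA$-cycles vary continuously over the punctured disc. Then the correlators are holomorphic in $t$ for small $t\neq0$. By Riemann's extension theorem, the convergence in (ii) is then analyticity at $t=0$.
\end{remark}

\section{Classifying the limits}\label{S5}

\subsection{Loop systems}

Fix a simple spectral curve $\cS$ and a point $p\in\Sigma\setminus P$. Put $\Sigma^\circ=\Sigma\setminus(P\cup\{p\})$.

\begin{definition}[Loop system]
A \emph{loop system} consists of $\varpi_{0,2}=B$ and, for all stable $(g,n)$, symmetric normalised holomorphic differentials $\varpi_{g,n}$ on $(\Sigma^\circ)^n$, such that $\varpi_{g,1+n}-R_{g,1+n}[\varpi]$ extends holomorphically in its first variable to each point of $P$.
\end{definition}

This is the usual way of rewriting the linear and quadratic abstract loop equations \cite{BEO,BS}. It determines the principal parts at $P$ and leaves the holomorphic parts free. There are no residues, since \eqref{eq:EO} is anti-invariant under $\sigma$.

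\begin{theorem}[The closure of topological recursion]\label{th:closure}
A family of differentials $(\varpi_{g,n})$ with $\varpi_{0,2}=B$ is a loop system if and only if there are simple spectral curves $\cS_k\to\cS$ off $\{p\}$ such that $\omega_{g,n}[\cS_k]\to\varpi_{g,n}$ locally uniformly on $(\Sigma^\circ)^n$ for all stable $(g,n)$.
\end{theorem}

For the rational case take $\Sigma=\P^1$, with coordinate $z$ such that $p=\infty$ and $0\notin P$. Put
\begin{equation}\label{eq:F}
\Phi_{g,n}=\int_0^{z_1}\!\!\cdots\!\int_0^{z_n}\varpi_{g,n}=\sum_{m_i\geq1}f_{g;m}\prod_i z_i^{m_i},\qquad F=\sum_{\chi(g,n)>0}\frac{\hbar^{\chi(g,n)}}{n!}\sum_{m_i\geq 1}f_{g;m}\prod_i\mathsf p_{m_i}.
\end{equation}
The system is \emph{KP integrable} if $e^F$ is a KP tau function in the times $\mathsf p_m/m$.

\begin{theorem}[The closure for rational curves]\label{th:KP}
Let $\Sigma=\P^1$. The curves $\cS_k$ in Theorem \ref{th:closure} can be chosen rational if and only if the loop system is KP integrable.
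\end{theorem}

We will correct the correlators one at a time, by adding ramification points close to $p$. Such a correction does uncontrolled damage to other correlators. The point is to order the pairs $(g,n)$ \emph{lexicographically, genus first}: then only later correlators are damaged.

\subsection{Auxiliary lemmata}

Fix an integer $M$. Let $K$ be the complement in $\Sigma$ of a small open disc around $p$, such that the interior $\mathring K$ contains $P$ and the $\cA$-cycles. We only look at pairs with $\chi(g,n)\leq M$. The pairs \emph{earlier} than $(g,n)$ are $(0,2)$ and those stable pairs in this range that precede $(g,n)$ lexicographically. Closeness of correlators refers to locally uniform convergence on powers of $\mathring K\setminus P$.

\begin{definition}[Configuration]
A \emph{configuration} is a spectral curve $\cS'$, not necessarily global, with the following properties. The surface $\Sigma'$ contains a neighbourhood of $K$, on which $\cS'$ coincides with $\cS$. The $\cA$-cycles of $\Sigma$ are among those of $\Sigma'$. All key points of $\cS'$ are of the kind described in (F3).
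\end{definition}

By (F3), each correlator of a configuration is a finite combination of contour integrals around the key points. It therefore depends continuously on the germs of $x,y$ there and on the bidifferential.

\begin{lemma}[Globalisation]\label{le:runge}
For each configuration $\cS'$ there are simple spectral curves on $\Sigma'$ whose correlators are arbitrarily close to those of $\cS'$, and whose functions $x,y$ differ from those of $\cS$ by arbitrarily small holomorphic functions near $K$.
\end{lemma}

\begin{proof}
By Runge's theorem for compact Riemann surfaces, a function that is meromorphic near a compact set $K'\neq\Sigma'$ differs from some global meromorphic function by a function that is holomorphic and as small as we please on $K'$. Apply this to $x$, with $K'$ the union of a closed neighbourhood of $K$ and small closed discs around the other key points. After a generic small perturbation, the differential of the new function $x$ has only simple zeros. Those in $K'$ are close to the old key points. Call the others $b_1,\dots,b_L$.

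Make each $b_i$ a key point, with $y=\Lambda\zeta_i$ in a local coordinate $\zeta_i$. At $b_i$ the form \eqref{eq:EO} has a factor $\Lambda^{-1}$. By induction on $\chi$, as $\Lambda\to\infty$ the correlators tend, away from the key points, to those computed without the $b_i$. Fix a large $\Lambda$, and apply Runge's theorem to $y$ on the union of $K'$ and small discs around the $b_i$.
\end{proof}

We will use the graph formula of Eynard and of Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{Eyn,DOSS}. For a configuration, $\omega_{g,n}$ is a finite sum over connected stable graphs of genus $g$ with $n$ legs. Each vertex is labelled by a key point $a$, and each half-edge by an integer $k\geq0$. The weights of edges and legs depend only on $x$ and $B$. If $x=\zeta^2/2$ near $a$, a leg with $k=0$ has weight $B(z,a)$. If moreover $y=\epsilon^{-1}\big(\zeta-s\,\zeta^{2d+1}/(2d+1)!!\big)$ with $d\geq1$, a vertex of type $(g',n')$ at $a$ has weight
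\begin{equation}\label{eq:vertex}
(-\epsilon)^{\chi(g',n')}\sum_{j\geq0}\frac{s^j}{j!}\,\big\langle\tau_{k_1}\cdots\tau_{k_{n'}}\,\tau_{d+1}^{\,j}\big\rangle_{g'}\,.
\end{equation}
The intersection number of $\psi$-classes vanishes unless $\sum k_i+jd=3g'-3+n'$.

\begin{lemma}[Adding a point]\label{le:point}
Let $\cS'$ be a configuration with bidifferential $B'$, let $a\in\Sigma'\setminus(K\cup P')$, let $c\in\C^*$, and let $(g,n)$ be stable. One can add a key point at $a$ so that all earlier correlators change arbitrarily little, while $\omega_{g,n}$ changes by an amount arbitrarily close to $c\prod_{i=1}^nB'(z_i,a)$.
\end{lemma}

\begin{proof}
Use the germs in \eqref{eq:vertex}. For $(g,n)=(0,3)$ take $s=0$ and $\epsilon=-c$. Otherwise put $\chi=\chi(g,n)$ and
\[
d=3g-3+n\geq1,\qquad s=24^gg!\,c\,(-\epsilon)^{-\chi},
\]
and let $\epsilon\to0$. Consider a vertex at $a$ of type $(g',n')$, and write $\chi'=\chi(g',n')$ and $d'=3g'-3+n'$. The $j$-th term of \eqref{eq:vertex} is $O(\epsilon^{\chi'-j\chi})$, and vanishes unless $jd\leq d'$. The term $j=0$ always tends to zero. Let $j\geq1$.
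\begin{itemize}
\item If $g'<g$, then $\chi'-j\chi=(d'-jd)+j(g-1)-(g'-1)\geq g-g'>0$, so the term tends to zero.
\item If $g'=g$ and $n'<n$, then $d'<d$ and the term vanishes.
\item If $(g',n')=(g,n)$, then $j=1$ and all $k_i=0$. The string equation gives $\langle\tau_0^n\tau_{3g-2+n}\rangle_g=1/(24^gg!)$, so the term equals $c$.
\end{itemize}
Now take a graph for $(g,n)$ or for an earlier pair. The genus and the value of $\chi$ at a vertex are at most those of the graph, with equality in both only if the graph has no edges. So the type of each vertex precedes $(g,n)$, except in the graph of type $(g,n)$ without edges. The graphs with no vertex at $a$ give the old correlators. Among the others, only this exceptional graph survives in the limit, and it contributes $c\prod_iB'(z_i,a)$.
\end{proof}

Let $\phi$ be a normalised holomorphic form near $K$. Let $\gamma$ be a circle just outside $K$, oriented like $\partial K$. Then $\phi$ has a single-valued primitive $\Phi$ near $\gamma$. The bilinear relations on the surface bounded by $\gamma$ give, for any configuration, the Cauchy formula
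\begin{equation}\label{eq:cauchy}
\phi(z)=\frac1{2{\rm i}\pi}\oint_{v\in\gamma}B'(z,v)\,\Phi(v),\qquad z\in K.
\end{equation}
By taking Riemann sums, $\phi$ is a uniform limit on $K$ of finite combinations of forms $B'(\cdot,v)$ with $v\notin K\cup P'$.

\begin{lemma}[Adding handles]\label{le:handles}
Let $\cS'$ be a configuration, $\phi$ a normalised holomorphic form near $K$, and $(g,n)$ a stable pair. There are configurations whose earlier correlators are arbitrarily close to those of $\cS'$, and whose $\omega_{g,n}$ is arbitrarily close to $\omega_{g,n}[\cS']+\phi(z_1)\cdots\phi(z_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cauchy} we may assume that $\phi=-\sum_{i=1}^Lc_iB'(\cdot,v_i)$, with $c_i\neq0$ and distinct points $v_i\notin K\cup P'$. In the local coordinate $\zeta_i$ at $v_i$ we have $\phi=\dd(c_i/\zeta_i)+\dd h_i(\zeta_i)$, where $h_i$ is holomorphic and $h_i(0)=0$.

Take a sphere with coordinate $w$ and distinct points $u_1,\dots,u_L\in\C$. Plumb it to $\Sigma'$ by the relations $\zeta_i\,(w-u_i)=\delta c_i$. Use the necks and the old $\cA$-cycles as $\cA$-cycles, and let $B_\delta$ be the new bidifferential. By the last claim of Lemma \ref{le:weak}, whose proof does not involve $x$ and $y$, we have $B_\delta\to B'$ away from the $v_i$ as $\delta\to0$. So the old key points, with their germs, have correlators on the new surface that tend to those of $\cS'$.

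Let $a$ be the point $w=\infty$, with coordinate $-1/w$. We claim that $\delta^{-1}B_\delta(\cdot,a)\to\phi$ uniformly on $K$. This is a case of the sewing formulae of Fay and Yamada \cite{Fay,Yam}, and it also follows from Lemma \ref{le:iso}. Let $\vartheta_i(w)$ be a fixed cut-off function equal to $1$ near $u_i$. Define a closed form $\beta$ to be $\delta\phi$ on the side of $\Sigma'$, and
\[
\beta=\dd w+\delta\sum_i\dd\Big(\vartheta_i(w)\,h_i\Big(\frac{\delta c_i}{w-u_i}\Big)\Big)
\]
on the side of the sphere. The two expressions agree on the necks. The form $\beta$ is normalised, it has the same pole as $B_\delta(\cdot,a)$, and $\|\beta^{0,1}\|=O(\delta^2)$. Hence $\|\beta-B_\delta(\cdot,a)\|=O(\delta^2)$, which proves the claim.

Fix a small $\delta$, and apply Lemma \ref{le:point} at $a$ with $c=\delta^{-n}$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{th:closure}]
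Suppose that the $\cS_k$ exist. The limit is symmetric and normalised. Take a small circle around a point of $P$, and keep the variables $w_i$ outside it. For large $k$, the form $\omega_{g,1+n}-R_{g,1+n}$ of $\cS_k$ is holomorphic inside the circle. It converges on the circle, since $B_k\to B$ by Lemma \ref{le:weak}. So its limit extends holomorphically inside, and $\varpi$ is a loop system.

Conversely, let $\varpi$ be a loop system. It suffices to approximate it by configurations for each fixed $M$ and $K$. Indeed, Lemma \ref{le:runge} replaces configurations by simple curves, and a diagonal sequence with $M\to\infty$ and $K$ exhausting $\Sigma\setminus\{p\}$ then gives the $\cS_k$.

We use induction along the finitely many stable pairs with $\chi\leq M$, starting from the configuration $\cS$. Suppose we have configurations $\cS'_k$ whose correlators earlier than $(g,n)$ tend to those of $\varpi$. Put $e_k=\varpi_{g,n}-\omega_{g,n}[\cS_k']$. For a form $\phi$ without residues at $P$, let
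\[
\Pi\phi(z)=\sum_{a\in P}\Res_{v=a}\,\phi(v)\int^vB(z,\cdot)
\]
be the normalised form on $\Sigma$ with the same principal parts at $P$, and put $H=1-\Pi$. Both operators are continuous for our topology. Write $\Pi_i$ and $H_i$ for their action on the $i$-th variable.

The form \eqref{eq:EO} for $(g,n)$ involves only earlier correlators, so $\Pi_ie_k\to0$. Since $1-H_1\cdots H_n=\sum_iH_1\cdots H_{i-1}\Pi_i$, we get
\[
e_k-H_1\cdots H_ne_k\longrightarrow0 .
\]
The differential $H_1\cdots H_ne_k$ is symmetric, normalised and holomorphic near $K^n$. By \eqref{eq:cauchy} in each variable, it is a uniform limit of finite sums of symmetrised products of normalised holomorphic $1$-forms. By polarisation, each such sum is a finite sum of powers $\phi(z_1)\cdots\phi(z_n)$. Applying Lemma \ref{le:handles} finitely many times to $\cS_k'$, we change its $\omega_{g,n}$ by $H_1\cdots H_ne_k$ and leave the earlier correlators unchanged, both up to errors that tend to zero with $k$. This completes the induction.
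\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KP}]
By \cite[Sections 1 and 4]{ABDKSb}, the correlators of any configuration or simple spectral curve on $\P^1$ are KP integrable. This holds in any local coordinate, provided the regular part of $\omega_{0,2}$ is included in $F$. The KP equations are polynomial in the coefficients of $F$, and $B_k\to B$. So limits along rational curves are KP integrable.

For the converse we use the differential Fay identity, valid for every KP tau function $e^F$; see \cite{Tak}. With $D(z)=\sum_mz^m\partial_{\mathsf p_m}$ and $\Delta_i=e^{D(z_i)}-1$, it reads
\[
\exp(\Delta_1\Delta_2F)=1+\frac{z_1z_2}{z_1-z_2}\,(\Delta_1-\Delta_2)\,\partial_{\mathsf p_1}F .
\]
Let $n\geq2$ and $J=\{3,\dots,n\}$. Apply $\prod_{i\in J}D(z_i)$, set $\mathsf p=0$, and take the coefficient of $\hbar^{\chi(g,n)}$. With $\partial_1$ the derivative in the first argument, we find
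\begin{equation}\label{eq:fay}
\Phi_{g,n}(z_1,z_2,z_J)=z_1z_2\,\frac{\partial_1\Phi_{g,n}(0,z_1,z_J)-\partial_1\Phi_{g,n}(0,z_2,z_J)}{z_1-z_2}+Q_{g,n}\,.
\end{equation}
Here $Q_{g,n}$ is built from other $\Phi_{g',n'}$ by products, restrictions to diagonals, derivatives at $0$ and divided differences.

All these pairs $(g',n')$ are earlier than $(g,n)$. In a linear term of $Q_{g,n}$ we have $\chi(g',n')=\chi(g,n)$ and $n'>n$, so $g'<g$. In a product of several factors, each factor has smaller $\chi$. It also has at least two arguments besides its share of $z_J$, and adding up the values of $\chi$ shows that its genus is at most $g$.

Since there are no residues, the $\Phi_{g,n}$ are single-valued on $(\mathring K\setminus P)^n$, and \eqref{eq:fay} holds there by analytic continuation. All operations in it are continuous for our topology. Differentiate \eqref{eq:fay} at $0$ in $j$ of the variables $z_J$, successively for $j=n-2,\dots,0$. This expresses $\Phi_{g,n}$ as a continuous function of the earlier correlators and of the $1$-form
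\[
\kappa_{g,n}(z)=\varpi_{g,n}(z,z_2,\dots,z_n)/\dd z_2\cdots\dd z_n\big|_{z_2=\dots=z_n=0}\,.
\]
For $n=1$ the same statement is trivial. The $\kappa_{g,n}$ play the role of the Cauchy-like data of Natanzon and Zabrodin \cite{NZ}.

Now repeat the induction of the previous proof with configurations on $\P^1$. Suppose that the earlier correlators of $\cS_k'$ tend to those of $\varpi$. Let $e_k$ be the difference between the forms $\kappa_{g,n}$ of $\varpi$ and of $\cS_k'$. As before $\Pi e_k\to0$, and $He_k$ is holomorphic near the disc $K$. By Lemma \ref{le:point}, a new key point $a\in\C\setminus K$ changes $\kappa_{g,n}$, up to a small error, by any prescribed multiple of $\dd z/(z-a)^2$. By \eqref{eq:cauchy}, finitely many such points make up for $He_k$. We obtain configurations on $\P^1$ for which the earlier correlators and $\kappa_{g,n}$ converge to those of $\varpi$. These configurations and $\varpi$ all satisfy \eqref{eq:fay}, so $\omega_{g,n}$ converges to $\varpi_{g,n}$. Finally, Lemma \ref{le:runge} does not change the surface.
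\end{proof}

\begin{corollary}[Density]\label{co:dense}
The Taylor coefficients of the stable correlators at a regular point satisfy no polynomial relation valid for all simple spectral curves. Every formal KP tau function $e^F$, with $F$ of the form \eqref{eq:F}, is a coefficientwise limit of tau functions of rational simple spectral curves.
\end{corollary}

\begin{proof}
Take $\Sigma=\P^1$ and $x=y=z$, so that $P=\emptyset$. Any family of symmetric polynomial differentials is then a loop system, and Theorem \ref{th:closure} gives the first claim. For the second, \eqref{eq:fay} expresses each coefficient of $F$ as a polynomial in finitely many Taylor coefficients of the $\kappa_{g,n}$. The last step of the previous proof lets us approximate any finite set of these coefficients.
\end{proof}

\section{Examples}\label{S6}

\subsection{Toric degenerations}\label{ss:toric}

Consider curves $\sum c_{ij}(t)\,\mathsf X^i\mathsf Y^j=0$ in $(\C^*)^2$, with meromorphic coefficients and a two-dimensional Newton polygon. The orders of the coefficients at $t=0$ subdivide the polygon. Assume that the initial polynomial of each cell is nondegenerate. After a base change, the associated toric degeneration gives a nodal family $X$. The components of $X_0$ are the curves of the cells, and the punctures form disjoint sections.

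The forms $\dd\ln\mathsf X$ and $\dd\ln\mathsf Y$ are holomorphic sections of the logarithmic dualising sheaf. They have no common zero. Inside the tori this is the smoothness of the initial curves. At a node or a puncture, their residues form a non-zero vector.

For mirror curves one takes $(x,y)=(\ln\mathsf X,\ln\mathsf Y)$. Let the key points be the zeros of the section $\dd\ln\mathsf X$. Then $\nu=0$ on all components, and the level $0$ is separating. By Theorem \ref{th:family}, the recursion commutes with the limit on every component, however much the genus and the degree drop.

For plane curves one takes $(x,y)=(\mathsf X,\mathsf Y)$. Let the key points be the special points at which the section $\dd\ln\mathsf X$ vanishes. Every other special point is a zero of $\dd\ln\mathsf Y$, or a puncture where $\dd\ln\mathsf X$ has a constant non-zero residue. Now $\nu(C)$ is the order of $\mathsf X\mathsf Y$ along $C$, and the level $\max\nu$ is separating. So when the Newton polygon shrinks to one of its cells, the recursion commutes with the limit provided $\mathsf X\mathsf Y$ tends to zero on none of the other cells.

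\subsection{Example: weak coupling of Seiberg--Witten curves}

Let $Q$ be a polynomial of degree $r\geq2$ with simple roots, and consider
\[
\mathsf Y+t^2\,\mathsf Y^{-1}=Q(x),\qquad\dd y=\dd\ln\mathsf Y .
\]
For small $t\neq0$ this curve has genus $r-1$. We run the recursion of \cite{EO07} at the $2r$ simple zeros of $\dd x$. The fibre $X_0$ consists of two lines, $\mathsf Y=0$ and $\mathsf Y=Q(x)$, which meet above the roots of $Q$. Both have $\nu=0$. The zeros of $\dd x$ fall in pairs into the nodes, while the zeros of $\dd y$ stay above the roots of $Q'$. So the level $0$ is separating.

On the second line, the correlators therefore tend to those of $(\P^1,\dd x,\dd\ln Q)$ with the roots of $Q$ as key points. This holds for every choice of markings. The function $x$ is unramified on the limit curve, but the limit is not zero: it is the logarithmic recursion of \cite[Section 5.1]{ABDKSa}.

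\subsection{Non-example: the cusp}

Let $x=z^2/2$ and $y=t^2z-z^3/3$. The zeros of $\dd x$ and $\dd y$ are separated on the component with coordinate $z/t$, which has $\nu=5$. The least separating level is $5$, and Theorem \ref{th:family} gives $\omega_{g,n}=O(|t|^{-5(2g-2+n)})$ at fixed $z_i\neq0$. Apply \eqref{eq:vertex} with $\epsilon=s=t^{-2}$ and $d=1$. The coefficient of $\prod_i\dd z_i/z_i^2$ in $\omega_{g,n}$ is
\[
\frac{(-1)^n\,\langle\tau_0^n\,\tau_2^{3g-3+n}\rangle_g}{(3g-3+n)!}\;t^{-5(2g-2+n)+n},
\]
and the intersection number is positive. Letting $g\to\infty$, we see that the exponent $\mu=5$ cannot be replaced by a smaller one.

\end{document}
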